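\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent {\bf Proof. \hspace{2mm}}}
\newcommand{\ef}{ \hfill $ \Box $ \vskip 3mm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\vA}{{\mathcal A}}
\newcommand{\vF}{{\mathcal F}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\vP}{{\mathcal P}}
\newcommand{\gh}{{\mathfrak h}}
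\newcommand{\dG}{{\rm d}\Gamma}

\begin{document}

\title[Resonances of the KFP operator by conjugation]{A short proof of the large-friction
asymptotics \\ for the resonances of \\ the Kramers--Fokker--Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
X.~P.~Wang has shown that, for large friction $\gamma$, the eigenvalues and resonances of the
Kramers--Fokker--Planck operator near a threshold $\gamma k$ correspond to those of a matrix
Witten Laplacian and have complete asymptotic expansions. We give an elementary proof. After
rescaling, conjugation by a bounded function turns the force term, which is of size $\gamma$,
into a perturbation of size one. A Neumann series then gives norm convergence of the resolvents.
No subelliptic estimate and no Grushin problem is needed. The method also recovers Wang's
exponential bound on the imaginary parts of the poles coming from negative eigenvalues.
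\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect1}

The Kramers--Fokker--Planck (KFP) equation governs the density of a Brownian particle with
position $x\in\bR^n$ and velocity $v\in\bR^n$, subject to a force $-\na V(x)$ and to a friction
$\gamma$ (\cite{risk}). If the other constants are normalized and the square root of the
Maxwellian is factored out, it reads $\p_tu+P(\gamma)u=0$, where
\[
P(\gamma)=\gamma H_0+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad H_0=-\Delta_v+\f14|v|^2-\f n2 .
\]
We assume that $V$ is real on $\bR^n$ and that, for some $a\in\,]0,\f\pi4]$ and $C,\rho>0$,
\be\label{ass}
\begin{gathered}
V \mbox{ is holomorphic in } \{x\in\bC^n;\ |x|<C \mbox{ or } |\Im x|<\tan a\,|\Re x|\},\\
\mbox{and } |\na V(x)|\le C\w x^{-\rho} \mbox{ in this set.}
\end{gathered}
\ee
Let $\delta_V>0$ be the supremum of the $\beta$ for which $V$ continues holomorphically to the
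union of this set with the strip $\{|\Im x|<\beta\}$.

For $\theta\in\bC$ with $\varphi:=\Im\theta\in\,]-a,a[$, put
\[
g(x)=(\na V)(e^\theta x),\qquad h(x)=({\rm Hess}\,V)(e^\theta x).
\]
By Cauchy's inequalities, $g$ and $h$ are bounded with all their derivatives and tend to $0$ at
infinity. Conjugating $P(\gamma)$ by the dilation $U_\theta f(x,v)=e^{n\theta/2}f(e^\theta x,v)$
and continuing in $\theta$, one obtains
\[
P(\gamma,\theta)=\gamma H_0+L,\qquad L=e^{-\theta}v\cdot\na_x-g\cdot\na_v .
\]
As in \cite{w2,w3}, this operator acts in $\vH=L^2(\bR^{2n})$ with its maximal domain, and the
eigenvalues and resonances of $P(\gamma)$ are understood as the poles of
$R(z,\gamma,\theta)=(P(\gamma,\theta)-z)^{-1}$, $0<\varphi<a$.

The points $\gamma k$, $k\in\bN$, are the thresholds. Fix $k$, and let $\Pi$ be the orthogonal
projection onto $\ker(H_0-k)$. Let $a_l=\p_{v_l}+\f12v_l$, and let $\dG_k(h)$ be the restriction
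of $\sum_{l,m}h_{lm}a_l^*a_m$ to $\Pi\vH\simeq L^2(\bR^n_x;\bC^{\mu_k})$, where
$\mu_k=\binom{n+k-1}k$. The \emph{Witten Laplacian at the level $k$} of \cite{w3} is
\be\label{Q}
Q=-\Delta_V^{(k)}(\theta)=-e^{-2\theta}\Delta_x+\f14\,g\cdot g-\f12\,{\rm tr}\,h-\dG_k(h),
\ee
acting in $\Pi\vH$ with domain $H^2$. It is a relatively compact perturbation of
$Q_0=-e^{-2\theta}\Delta_x$, so its spectrum is discrete off the half-line
$e^{-2i\varphi}[0,\infty[$. For $\varphi\in\,]0,a[$, $\delta\in\,]0,\f\pi2[$ and $r>0$, set
$c_1=\f12\sin2\varphi$ and
\begin{align*}
\Lambda_\delta&=\{\eta\in\bC\setminus\{0\};\ |\arg(e^{2i\varphi}\eta)|\ge\delta\},\\
\vA_\gamma(r)&=\{z\in\bC;\ r\gamma^{-1}\le|z-\gamma k|\le c_1\gamma,\
\gamma(z-\gamma k)\in\Lambda_\delta\}.
\end{align*}
Our purpose is to give a simple proof of the main theorem of \cite{w3}. We obtain it in the
following slightly sharper form.

\begin{theorem}\label{th-main}
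Assume \eqref{ass}. Fix $\theta$ with $\varphi\in\,]0,a[$, $k\in\bN$ and
$\delta\in\,]0,\f\pi2[$.

\textup{(a)} There are $C_0,C>0$ such that, for $\gamma$ large, $R(z,\gamma,\theta)$ is
holomorphic in $\vA_\gamma(C_0)$ and satisfies there
$\|R(z,\gamma,\theta)\|\le C|z-\gamma k|^{-1}\le CC_0^{-1}\gamma$. Thus this set contains no
eigenvalue or resonance of $P(\gamma)$.

\textup{(b)} Let $\eta_0\in\Lambda_\delta$ be an eigenvalue of $Q$, of multiplicity $k_0$.
Suppose that the disc $\{|\eta-\eta_0|\le2\ep_0\}$, $\ep_0>0$, lies in $\Lambda_{\delta/2}$ and
meets $\sigma(Q)$ only at $\eta_0$. For $\gamma$ large, the spectrum of $P(\gamma,\theta)$ in
$\{|z-\gamma k-\eta_0\gamma^{-1}|<\ep_0\gamma^{-1}\}$ consists of $k_0$ eigenvalues
$z_1(\gamma),\dots,z_{k_0}(\gamma)$, repeated according to multiplicity. They can be numbered so
that, for some $c_{l,m}\in\bC$ and all $N\ge1$,
\be\label{exp}
z_l(\gamma)=\gamma k+\f{\eta_0}\gamma+\sum_{m=1}^Nc_{l,m}\gamma^{-1-\f{2m}{k_0!}}
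+O\Big(\gamma^{-1-\f{2(N+1)}{k_0!}}\Big).
\ee

\textup{(c)} Let $r>0$ be such that no eigenvalue of $Q$ lies on the boundary of
$\Lambda_\delta\cap\{|\eta|\ge r\}$. This set contains finitely many eigenvalues $\eta_j$ of $Q$;
let $k_j$ be their multiplicities. For $\gamma$ large, the spectrum of $P(\gamma,\theta)$ in
$\vA_\gamma(r)$ consists of one group of $k_j$ eigenvalues, counted with multiplicity, for each
$j$. Those of the $j$-th group satisfy $z=\gamma k+\eta_j\gamma^{-1}+O(\gamma^{-1-2/k_j})$.
\end{theorem}

This contains \cite[Theorem 1.1]{w3}. There, the outer radius of $\vA_\gamma(r)$ is a constant,
the expansion is in powers of $\gamma^{-1/k_0!}$, and the error in (c) is
$O(\gamma^{-1-1/k_j})$. Reducing the outer radius to $c_1$ does not affect (c), since all the
eigenvalues in (c) are within $O(\gamma^{-1})$ of $\gamma k$. Our method also yields the second
theorem of that paper, \cite[Theorem 1.2]{w3}.

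\begin{theorem}\label{th-neg}
Assume \eqref{ass}. Let $k\ge1$, and let $\eta_0<0$ be an eigenvalue of $-\Delta_V^{(k)}(0)$, of
multiplicity $k_0$. The $k_0$ poles $z_l(\gamma)$ near $\gamma k+\eta_0\gamma^{-1}$ have
asymptotic expansions
\[
z_l(\gamma)\sim\gamma k+\eta_0\gamma^{-1}+\sum_{m\ge1}b_{l,m}\gamma^{-1-2m},\qquad b_{l,m}\in\bR,
\]
and $\Im z_l(\gamma)=O(e^{-c\gamma})$ for each $c<2\delta_V$.
\end{theorem}

To explain the method, put $\eta=\gamma(z-\gamma k)$ and
\be\label{T}
T_0=\gamma^2(H_0-k)+\gamma e^{-\theta}v\cdot\na_x,\qquad
T=T_0-\gamma g\cdot\na_v=\gamma\big(P(\gamma,\theta)-\gamma k\big),
\ee
so that $R(z,\gamma,\theta)=\gamma(T-\eta)^{-1}$. The difficulty is that $T-T_0$ is of size
$\gamma$, while $(T_0-\eta)^{-1}$ is of size one. It is removed by the identity
\be\label{key}
e^{g\cdot v/(2\gamma)}\,T\,e^{-g\cdot v/(2\gamma)}=T_0+B_\infty,\qquad
B_\infty:=\f14\,g\cdot g-\f12\,v\cdot hv .
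\ee
The function $B_\infty$ does not depend on $\gamma$, and $\Pi B_\infty\Pi$ is exactly the
potential of $Q$. We cut off the exponent at $|v|\sim\gamma$, which makes the conjugation bounded
and leaves the perturbation of size one. The free resolvent tends to $(Q_0-\eta)^{-1}\Pi$, so a
Neumann series shows that $(T-\eta)^{-1}$ tends to $(Q-\eta)^{-1}\Pi$ in norm. Theorem
\ref{th-main} is then a matter of Riesz projections.

The only earlier proof known to us is that of \cite{w3}. It relies on global subelliptic
estimates, a semigroup decomposition of the free resolvent, an ill-posed Grushin problem,
iterated Schur complements, a localization to frequencies $|\xi|\le\gamma^\sigma$ and a
Weinstein--Aronszajn determinant. None of these is used here. For the lowest level, the
large-friction limit of related operators has been studied by Schur complements or Grushin
problems in \cite{bl,rt,nsw}.

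Several of our ingredients are borrowed. The free fibres are diagonalized by complex translates
of the Hermite functions as in \cite{w1,w2}, and the rotated energy identity in Lemma
\ref{lem-high} is that of \cite{w2}. Removing a drift by an exponential factor is classical, and
weights whose exponent contains a term linear in $v$ are familiar as Lyapunov functions for
Langevin dynamics \cite{wu}. Lemma \ref{lem-hilbert} is a form of the usual expansion in the
inverse friction (\cite{ti}, \cite[Chapter 10]{risk}). For Theorem \ref{th-neg}, we take from
\cite{w3} the use of the parity in $v$, of exponential decay up to the frequencies
$|\xi|\sim\gamma$, and of Rellich's argument \cite[II.6.1]{k}; we obtain the decay by the method
of Combes and Thomas \cite{ct}. Our contribution is the use of \eqref{key} to reduce the problem,
at every threshold, to regular perturbation theory.

The paper is arranged as follows. Section \ref{sect2} deals with the free resolvent and Section
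\ref{sect3} with the conjugation. The proof of Theorem \ref{th-main} is completed in Section
\ref{sect4}. Section \ref{sect5}, which is not needed for it, proves Theorem \ref{th-neg}.

\medskip
\noindent{\bf Notation and conventions.} The Hermite functions $\psi_\alpha$, $\alpha\in\bN^n$,
form an orthonormal basis of $L^2(\bR^n_v)$, with $H_0\psi_\alpha=|\alpha|\psi_\alpha$. One has
$v_l=a_l+a_l^*$, $\p_{v_l}=\f12(a_l-a_l^*)$ and $[a_l,a_m^*]=\delta_{lm}$. The operator $a_l^*$
raises the level $|\alpha|$ by one and $a_l$ lowers it by one. Let $\gh_\pm$ be the spaces of
distributions on $\bR^n_v$ with the norms $\|u\|_\pm=\|(1+H_0)^{\pm1/2}u\|$, and let
$\vH_\pm=L^2(\bR^n_x;\gh_\pm)$. Then $\gh_-$ is the dual of $\gh_+$, the norm $\|u\|_+$ is
equivalent to $\|\w vu\|+\|\na_vu\|$, and the embedding $\gh_+\subset L^2$ is compact. The
operators $v_l$ and $\p_{v_l}$ are bounded from $\gh_+$ to $L^2$ and from $L^2$ to $\gh_-$. We
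write $\|\cdot\|_{-,+}$ for the operator norm from $\gh_-$ to $\gh_+$, or from $\vH_-$ to
$\vH_+$, and $\|\cdot\|_{+,-}$ for the opposite direction. We put
\[
K_0(\eta)=(Q_0-\eta)^{-1}\Pi,\qquad K(\eta)=(Q-\eta)^{-1}\Pi,
\]
and often drop the argument $\eta$. The dot product is bilinear, and $\w{\cdot,\cdot}$ is
antilinear on the left. Multiplicities are algebraic. We always take $\gamma\ge1$, and constants
are independent of $\gamma$ and $\eta$.

\section{The free resolvent near a threshold}\label{sect2}

\subsection{The fibres}
For $\zeta\in\bC^n$ consider the bounded operator from $\gh_+$ to $\gh_-$ given by
\[
A(\zeta)=H_0+i\zeta\cdot v-\zeta\cdot\zeta-k
=-\Delta_v+\f14(v+2i\zeta)\cdot(v+2i\zeta)-\f n2-k .
\]

\begin{lemma}\label{lem-low}
If $w\notin\bZ$, then $A(\zeta)+w$ is invertible. The function
\[
\Phi(\zeta,w)=w\,(A(\zeta)+w)^{-1}\in\vL(\gh_-,\gh_+)
\]
extends holomorphically to $\bC^n\times(\bC\setminus\bZ^*)$, where $\bZ^*=\bZ\setminus\{0\}$, and
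$\Phi(0,0)=\Pi$.
\end{lemma}
\pf The functions $e_\alpha=\psi_\alpha(\cdot+2i\zeta)$ satisfy
$A(\zeta)e_\alpha=(|\alpha|-k)e_\alpha$. They span the space of polynomial multiples of
$e^{-|v|^2/4-i\zeta\cdot v}$. This space is obtained from the span of the $\psi_\alpha$ by a real
translation and multiplication by $e^{-i\Re\zeta\cdot v}$, so it is dense in $L^2$ and in
$\gh_-$. Now $A(\zeta)+w$ is a compact perturbation of the isomorphism $1+H_0$, hence is Fredholm
of index zero. For $w\notin\bZ$ its range contains every $e_\alpha$. It is therefore invertible,
with inverse holomorphic in $(\zeta,w)$, and
\[
\Phi(\zeta,w)e_\alpha=\f w{|\alpha|-k+w}\,e_\alpha .
\]
The Laurent coefficients of negative index of $\Phi(\zeta,\cdot)$ at $0$ thus vanish on all the
$e_\alpha$, so they are zero. Cauchy's formula on $|w|=\f12$ shows that the extension is jointly
holomorphic. The last display also gives $\Phi(0,0)=\Pi$. \ef

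\begin{lemma}\label{lem-high}
There are $\varrho,C>0$ such that
\[
\|u\|_+\le C\|(H_0+i\zeta\cdot v-\lambda)u\|_-,\qquad u\in\gh_+,
\]
whenever $|\lambda|\le k+1$, $|\varphi|\le\f\pi4$, $\zeta\in e^{-i\varphi}\bR^n$ and
$|\zeta|\ge\varrho$.
\end{lemma}
\pf Otherwise there are $\lambda_j$, $\varphi_j$ as above, real unit vectors $\omega_j$, numbers
$t_j\to\infty$ and $u_j$ with $\|u_j\|_+=1$, such that
\[
f_j:=(H_0+ie^{-i\varphi_j}t_j\,\omega_j\cdot v-\lambda_j)u_j\to0\quad\mbox{in }\gh_- .
\]
Passing to a subsequence, we may assume that $\omega_j\to\omega$ and that $u_j\to u$ in $L^2$.
Division by $t_j$ gives $(\omega\cdot v)u=0$, so $u=0$. Since $\omega_j\cdot v$ is real,
\[
\Re\big(e^{i\varphi_j}\w{u_j,f_j}\big)=\cos\varphi_j\,\|u_j\|_+^2+O(\|u_j\|^2)
\ge2^{-1/2}+o(1).
\]
But the left-hand side tends to $0$. \ef

\subsection{The large-friction limit}
From now until the end of Section \ref{sect4}, $\theta$ and $\delta$ are as in Theorem
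\ref{th-main}.

\begin{prop}\label{prop-free}
Let $\eta\in\Lambda_\delta$ with $|\eta|\le c_1\gamma^2$. For each $f\in\vH_-$, the equation
$(T_0-\eta)u=f$ has exactly one distributional solution $u=G_0(\eta)f$ in $\vH$. It belongs to
$\vH_+$, and
\be\label{free}
\|G_0(\eta)-K_0(\eta)\|_{-,+}\le C\gamma^{-1}|\eta|^{-1/2}.
\ee
\end{prop}
\pf For $\xi\in\bR^n$ set
\be\label{var}
\zeta=\gamma^{-1}e^{-\theta}\xi,\qquad q=e^{-2\theta}|\xi|^2-\eta,\qquad w=\gamma^{-2}q .
\ee
The Fourier transform in $x$ turns $K_0$ into $q^{-1}\Pi$, and $T_0-\eta$ into
\[
\gamma^2(H_0+i\zeta\cdot v-k-\gamma^{-2}\eta)=\gamma^2(A(\zeta)+w).
\]
As $\eta\in\Lambda_\delta$, we have $|q|\ge|\eta|\sin\delta$ and $|w|\ge|\zeta|^2\sin\delta$. The
half-line $e^{-2i\varphi}[0,\infty[$ is at distance $2c_1$ from $\bZ^*$, so
${\rm dist}(w,\bZ^*)\ge c_1$. By Lemma \ref{lem-low}, each fibre is invertible, with inverse
$q^{-1}\Phi(\zeta,w)$.

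If $|\zeta|\le\varrho$, then $(\zeta,w)$ stays in a fixed compact subset of the domain of $\Phi$.
Hence $\|\Phi(\zeta,w)-\Pi\|_{-,+}\le C(|\zeta|+|w|)\le C'|w|^{1/2}$, and
\be\label{fibre}
\|q^{-1}\Phi(\zeta,w)-q^{-1}\Pi\|_{-,+}\le C'\gamma^{-1}|q|^{-1/2}
\le C''\gamma^{-1}|\eta|^{-1/2}.
\ee
If $|\zeta|\ge\varrho$, then $q^{-1}\Phi(\zeta,w)$ is $O(\gamma^{-2})$ by Lemma \ref{lem-high},
and so is $q^{-1}\Pi$. Moreover $\gamma^{-2}\le\gamma^{-1}|\eta|^{-1/2}$. The Fourier multiplier
$G_0$ with symbol $q^{-1}\Phi(\zeta,w)$ therefore satisfies \eqref{free}, and $G_0f$ solves the
equation.

Finally, let $u\in\vH$ solve $(T_0-\eta)u=0$. For almost every $\xi$, one has
$(A(\zeta)+w)\hat u(\xi)=0$ with $\hat u(\xi)\in L^2$. Then $H_0\hat u(\xi)\in\gh_-$, so
$\hat u(\xi)\in\gh_+$, and $\hat u(\xi)=0$ by Lemma \ref{lem-low}. \ef

\section{The conjugation and the Witten Laplacians}\label{sect3}

Fix an odd map $\chi\in C_0^\infty(\bR^n;\bR^n)$ with $\chi(v)=v$ for $|v|\le1$, and set
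\[
S(x,v)=\f12\,g(x)\cdot\chi(v/\gamma),\qquad B=e^STe^{-S}-T_0 .
\]
Since $|S|\le C\min(1,|v|/\gamma)$, one has in $\vL(\vH)$
\be\label{S}
\|e^{\pm S}\|\le C,\qquad\|(e^{\pm S}-1)\Pi\|+\|\Pi(e^{\pm S}-1)\|\le C\gamma^{-1}.
\ee

\begin{prop}\label{prop-conj}
For each $\gamma$, $B$ maps $\vH$ into $\vH_-$. With $B_\infty$ as in \eqref{key},
\begin{gather}
\|B\|_{+,-}+\|B_\infty\|_{+,-}\le C,\qquad\|\Pi(B-B_\infty)\|_{+,-}\le C\gamma^{-1},
\label{Best}\\
Q=Q_0+\Pi B_\infty\Pi\quad\mbox{on }\Pi\vH. \label{QB}
\end{gather}
The constant $C$ depends on $g$ and $h$ only through their supremum norms.
\end{prop}
\pf Conjugation by $e^S$ replaces $\na$ by $\na-\na S$. Put $\tilde g=2\gamma\na_vS$. This
vector is uniformly bounded, and equals $g$ for $|v|\le\gamma$. Since
$e^{-\theta}\na_xS=\f12h\chi(v/\gamma)$, \eqref{T} gives
\be\label{B}
B=\gamma(\tilde g-g)\cdot\na_v+\f12\,g\cdot(\Delta\chi)(v/\gamma)-\f14\,\tilde g\cdot\tilde g
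+\f12\,g\cdot\tilde g-\f\gamma2\,v\cdot h\chi(v/\gamma).
\ee
For fixed $\gamma$, these coefficients are bounded with their derivatives, so
$B\vH\subset\vH_-$. For $|v|<\gamma$, \eqref{B} reduces to $B_\infty$. For $|v|\ge\gamma$, the
coefficient of $\na_v$ is $O(|v|)$, and the other terms, as well as $B_\infty$, are $O(|v|^2)$.
Thus
\[
|\w{f,(B-B_\infty)u}|\le C\,\big\|1_{\{|v|\ge\gamma\}}|v|f\big\|\,\|u\|_+ .
\]
This implies \eqref{Best}, because $|B_\infty|\le C\w v^2$ and
$\|1_{\{|v|\ge\gamma\}}|v|\Pi\|\le\gamma^{-1}\||v|^2\Pi\|$. Next,
\[
\Pi v_lv_m\Pi=(a_la_m^*+a_l^*a_m)\Pi=(\delta_{lm}+a_m^*a_l+a_l^*a_m)\Pi .
\]
As $h$ is symmetric, $\Pi(v\cdot hv)\Pi={\rm tr}\,h+2\,\dG_k(h)$ on $\Pi\vH$. Comparison with
\eqref{Q} gives \eqref{QB}. \ef

\section{Poles near \texorpdfstring{$\gamma k$}{gamma k}}\label{sect4}

\subsection{Convergence of the resolvent}
On $\Lambda_\delta$ one has $\|K_0(\eta)\|\le(|\eta|\sin\delta)^{-1}$. Since $Q-Q_0$ is bounded,
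a Neumann series provides $C_0>0$ such that
\be\label{C0}
\eta\notin\sigma(Q)\ \mbox{ and }\ \|K(\eta)\|\le C|\eta|^{-1}
\qquad\mbox{for }\eta\in\Lambda_\delta,\ |\eta|\ge C_0 .
\ee

\begin{theorem}[norm convergence]\label{th-conv}
Let $\Omega$ be a closed subset of $\bC$ contained in $\Lambda_\delta\setminus\sigma(Q)$. For
$\gamma$ large, every $\eta\in\Omega$ with $|\eta|\le c_1\gamma^2$ lies in the resolvent set of
$T$, and
\be\label{conv}
\|(T-\eta)^{-1}-K(\eta)\|\le C\gamma^{-1}|\eta|^{-1/2}.
\ee
\end{theorem}
\pf On $\Omega$, $|\eta|$ is bounded below. By \eqref{C0} and the compactness of
$\Omega\cap\{|\eta|\le C_0\}$, we have $\|K_0\|_{-,+}+\|K\|_{-,+}\le C|\eta|^{-1}$ there. By
\eqref{QB}, the resolvent identity reads
\[
K_0-K=KB_\infty K_0=K_0B_\infty K .
\]
It shows that $1+K_0B_\infty$ is invertible on $\vH_+$, with the uniformly bounded inverse
$1-KB_\infty$. Put $\ep=\gamma^{-1}|\eta|^{-1/2}=O(\gamma^{-1})$. By \eqref{free} and
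\eqref{Best},
\[
G_0B-K_0B_\infty=(G_0-K_0)B+K_0\Pi(B-B_\infty)=O(\ep)\quad\mbox{in }\vL(\vH_+).
\]
For $\gamma$ large, $1+G_0B$ is therefore invertible on $\vH_+$, and in $\vL(\vH_-,\vH_+)$
\be\label{G}
G:=(1+G_0B)^{-1}G_0=\big(1-KB_\infty+O(\ep)\big)\big(K_0+O(\ep)\big)=K+O(\ep).
\ee
Let $u,f\in\vH$. Since $Bu\in\vH_-$, Proposition \ref{prop-free} shows that $(T_0+B-\eta)u=f$ if
and only if $u\in\vH_+$ and $u=G_0(f-Bu)$, that is, if and only if $u=Gf$. The functions
$e^{\pm S}$ are smooth and bounded. Hence $T-\eta$ is a bijection from its maximal domain onto
$\vH$, and
\be\label{TG}
(T-\eta)^{-1}=e^{-S}Ge^S .
\ee
Now \eqref{conv} follows from \eqref{G} and \eqref{S}. \ef

\subsection{Asymptotic expansions}
Let $\Gamma$ be a circle in $\Lambda_{\delta/2}\setminus\sigma(Q)$. Theorem \ref{th-conv}, with
$\delta/2$ in place of $\delta$, applies to $\Omega=\Gamma$. Let $\vF$ be the space of finite
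sums $\sum u_\alpha(x)\psi_\alpha(v)$ with $u_\alpha\in\bigcap_sH^s(\bR^n)$. It is contained in
the domain of $T$. It is stable under $L$ and under $Z=(H_0-k)^{-1}(1-\Pi)$. It is also stable
under $K(\eta)$, which by elliptic regularity maps $H^s$ to $H^{s+2}$, $s\ge0$, continuously in
$\eta\in\Gamma$.

\begin{lemma}\label{lem-hilbert}
For $f\in\vF$, there is an asymptotic expansion
$(T-\eta)^{-1}f\sim\sum_{m\ge0}\gamma^{-m}E_m(\eta)f$ in $\vH$, uniform in $\eta\in\Gamma$. The
operator $E_m(\eta)$ preserves the parity in $v$ if $m$ is even, and reverses it if $m$ is odd.
\end{lemma}
\pf Let $X=(1-\gamma^{-1}ZL+\gamma^{-2}(ZL)^2)\Pi$. Since $T=\gamma^2(H_0-k)+\gamma L$ and
$\Pi L\Pi=0$, one has on $\vF$
\[
TX=-\Pi LZL\Pi+\gamma^{-1}L(ZL)^2\Pi .
\]
For $u\in\Pi\vF$, this gives $Xu=(T-\eta)^{-1}\big((-\Pi LZL-\eta)u+O(\gamma^{-1})\big)$.
Letting $\gamma\to\infty$ and using \eqref{conv}, we find $u=K(-\Pi LZL-\eta)u$. Thus
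$-\Pi LZLu=Qu$. It follows that $E=XK+\gamma^{-2}Z$ satisfies $(T-\eta)E=1-Y$ on $\vF$, with
\[
Y=-\gamma^{-1}\big(L(ZL)^2K+\eta ZLK+LZ\big)+\gamma^{-2}\eta\big((ZL)^2K+Z\big).
\]
For every $N$, therefore,
\[
(T-\eta)^{-1}f=\sum_{j<N}EY^jf+(T-\eta)^{-1}Y^Nf .
\]
The sum is a polynomial in $\gamma^{-1}$, and the last term is $O(\gamma^{-N})$ by \eqref{conv}.
In each term of $E$ and $Y$, the number of factors $L$ has the same parity as the power of
$\gamma^{-1}$. Since $L$ reverses the parity in $v$, while $Z$ and $K$ preserve it, the last
assertion follows. \ef

To pass from matrices to their eigenvalues we use the following standard fact.

\begin{lemma}\label{lem-roots}
Let $p_t$ be a monic polynomial of degree $d$ whose coefficients have asymptotic expansions in
non-negative integer powers of $t$ as $t\to0^+$. Its roots can be numbered so that each has an
asymptotic expansion in non-negative integer powers of $t^{1/d!}$.
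\end{lemma}
\pf By the Newton--Puiseux theorem \cite[IV, \S2]{se}, an extension of degree $e$ of the field
$\bC((t))$ of formal Laurent series is isomorphic to $\bC((t^{1/e}))$. Hence the formal expansion
of $p_t$ splits over $\bC((t^{1/d!}))$. As it is monic with coefficients in $\bC[[t]]$, its roots
lie in $\bC[[t^{1/d!}]]$. By Borel's lemma, they are the expansions of some functions
$\lambda_1(t),\dots,\lambda_d(t)$. The coefficients of
$p_t(\lambda)-\prod_l(\lambda-\lambda_l(t))$ are then $O(t^\infty)$. We now use Ostrowski's
theorem \cite{os}: if the coefficients of two monic polynomials of degree $d$ lie in a fixed
bounded set and differ by at most $\ep$, their roots can be paired at distances at most
$C\ep^{1/d}$. Choosing such a pairing for each $t$, we see that the roots of $p_t$ are
$\lambda_l(t)+O(t^\infty)$. \ef

\subsection{Proof of Theorem \ref{th-main}}
Recall that $R(z,\gamma,\theta)=\gamma(T-\eta)^{-1}$, where $\eta=\gamma(z-\gamma k)$.

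(a) Apply Theorem \ref{th-conv} to $\Omega=\Lambda_\delta\cap\{|\eta|\ge C_0\}$. For
$|\eta|\le c_1\gamma^2$ one has $\gamma^{-1}|\eta|^{-1/2}\le|\eta|^{-1}$. So \eqref{C0} and
\eqref{conv} give $\|(T-\eta)^{-1}\|\le C|\eta|^{-1}$, which is (a).

(b) Let $\Gamma$ be the positively oriented circle $|\eta-\eta_0|=\ep_0$. By Theorem
\ref{th-conv}, for $\gamma$ large, the Riesz projections
\[
\vP=\f i{2\pi}\oint_\Gamma(T-\eta)^{-1}d\eta,\qquad
\vP_\infty=\f i{2\pi}\oint_\Gamma K(\eta)\,d\eta
\]
are defined and differ by $O(\gamma^{-1})$ in norm. They have therefore the same rank $k_0$.
Thus the spectrum of $T$ inside $\Gamma$ consists of $k_0$ eigenvalues
$\lambda_1,\dots,\lambda_{k_0}$, counted with multiplicity \cite[III.6.4--5]{k}, and
$z_l=\gamma k+\gamma^{-1}\lambda_l$.

Let $f_1,\dots,f_{k_0}$ be an orthonormal basis of the range of $\vP_\infty$. These vectors lie
in $\Pi\vF$, since $\vP_\infty$ is idempotent and gains two derivatives. For $p=0,1$, consider
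the matrices
\be\label{M}
M_p=\big(\w{f_i,T^p\vP f_j}\big)_{i,j}
=\f i{2\pi}\oint_\Gamma\eta^p\big(\w{f_i,(T-\eta)^{-1}f_j}\big)_{i,j}\,d\eta .
\ee
All the $f_j$ have parity $(-1)^k$ in $v$. By Lemma \ref{lem-hilbert}, $M_0$ and $M_1$ have
asymptotic expansions in powers of $\gamma^{-2}$. By \eqref{conv}, their leading terms are the
identity and the matrix of $Q$ on the range of $\vP_\infty$. In particular $M_0$ is invertible,
so the $\vP f_j$ form a basis of the range of $\vP$. In this basis the matrix of $T$ is
$M_0^{-1}M_1$. The $\lambda_l$ are thus the roots of
\[
\det(\lambda-M_0^{-1}M_1)=(\lambda-\eta_0)^{k_0}+O(\gamma^{-2}),
\qquad|\lambda-\eta_0|\le\ep_0,
\]
whence
\be\label{rate}
\lambda_l=\eta_0+O(\gamma^{-2/k_0}).
\ee
Lemma \ref{lem-roots}, applied to this polynomial with $t=\gamma^{-2}$, gives \eqref{exp}.

(c) By \eqref{C0}, the spectrum of $Q$ in $\Lambda=\Lambda_\delta\cap\{|\eta|\ge r\}$ lies in a
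compact set disjoint from $e^{-2i\varphi}[0,\infty[$. It therefore consists of finitely many
eigenvalues $\eta_j$, all interior to $\Lambda$ by assumption. Take $\ep_0$ so small that the
discs $\{|\eta-\eta_j|\le2\ep_0\}$ are disjoint and contained in $\Lambda$. Theorem
\ref{th-conv}, applied to $\Omega=\Lambda\setminus\bigcup_j\{|\eta-\eta_j|<\ep_0\}$, shows that
$T$ has no spectrum in $\Omega\cap\{|\eta|\le c_1\gamma^2\}$. In the removed discs, its spectrum
is described by (b) and \eqref{rate}. \ef

\section{Poles coming from negative eigenvalues}\label{sect5}

We now prove Theorem \ref{th-neg}, by showing that matrices like \eqref{M} are Hermitian up to
exponentially small errors. The point is that, once the frequencies $|\xi|>\kappa\gamma$ are
discarded for some $\kappa<1$, the free resolvent makes sense for real $\theta$ as well.

\subsection{The truncated resolvent}
Let $0<c<2\delta_V$. Choose $\beta<\beta'<\delta_V$ and $0<\kappa_0<\kappa_1<1$ with
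$c=2\beta\kappa_0$. Let $\theta_0\in\,]0,\f a2]$ be small, with $e^{\theta_0}\kappa_1<1$. For
$|\theta|\le\theta_0$ we shall also translate $g$ and $h$ by $y\in\bC^n$, $|y|\le\beta'$. The
point $e^\theta(x+y)$ lies in a cone narrower than that of \eqref{ass} when $|x|$ is large. For
the other $x\in\bR^n$ it stays in a compact subset of the strip of width $\delta_V$, if
$\theta_0$ is small enough. So $g(x+y)$ and $h(x+y)$ are holomorphic in $(\theta,y)$, uniformly
bounded, and tend to $0$ as $|x|\to\infty$. Inserting them in \eqref{Q} and \eqref{B} defines
$Q_y$ and $B_y$.

In $\{\Re\eta<0\}$ the spectrum of $Q_y$ is discrete. Real changes of $y$, and real changes of
$\theta$ at $y=0$, are unitary conjugations. By the analyticity argument of \cite{ac,ct}, the
eigenvalues in this half-plane and their multiplicities depend neither on $y$ nor on $\theta$;
for $y=0$ this holds for all $|\varphi|<a$. Fix a circle $\Gamma\subset\{\Re\eta<0\}$ centred at
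$\eta_0$ which leaves the other eigenvalues outside. From now on $\eta\in\Gamma$ and $\gamma$ is
large.

For $\kappa\in[\kappa_0,\kappa_1]$ and $|\theta|\le\theta_0$, let $G_0^\kappa$ be the Fourier
multiplier with symbol
\[
1_{\{|\xi|\le\kappa\gamma\}}\,q^{-1}\Phi(\zeta,w),
\]
in the notation \eqref{var}. Here $|q|\ge C^{-1}\w\xi^2$, because $\Re\eta<0$. For
$|\xi|\le\kappa\gamma$ one has $|w|\le e^{2\theta_0}\kappa_1^2+O(\gamma^{-2})$, so $w$ stays in a
compact subset of the unit disc and \eqref{fibre} holds. Hence $G_0^\kappa$ is holomorphic in
$\theta$, and $\|G_0^\kappa-K_0\|_{-,+}\le C\gamma^{-1}$ uniformly. The proof of \eqref{G} then
applies and gives
\be\label{Gk}
G^\kappa:=(1+G_0^\kappa B)^{-1}G_0^\kappa=G_0^\kappa(1+BG_0^\kappa)^{-1}=K+O(\gamma^{-1}).
\ee
We also write $G_0^\infty=G_0$ and $G^\infty=G$. These two operators are defined, holomorphic and
uniformly bounded for $\theta$ in any fixed compact subset of $\{0<\varphi<a\}$, because the
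estimates leading to \eqref{G} are uniform on such a set. In both cases, for
$|\theta|\le\theta_0$, we may replace $B$ and $Q$ by $B_y$ and $Q_y$ in this construction. The
resulting operators $G_y^\kappa$ are holomorphic in $y$ and uniformly bounded.

Choose $f_1,\dots,f_{k_0}\in\Pi\vH$, with components of the form (polynomial)$\,\times
e^{-|x|^2}$, whose orthogonal projections on $\ker(-\Delta_V^{(k)}(0)-\eta_0)$ form a basis of
this space. This is possible by density. Set
\[
F^\kappa(\theta)=\big(\w{U_{\bar\theta}f_i,G^\kappa U_\theta f_j}\big)_{i,j}.
\]
This matrix also depends on $\eta$ and $\gamma$. It is holomorphic in $\theta$, and conjugation
by $U_s$ gives
\be\label{cov}
F^\kappa(\theta)=F^{e^s\kappa}(\theta+s),\qquad s\in\bR,
\ee
whenever both sides are defined. In particular, $F^\infty$ is constant on any fixed closed
rectangle in $\{0<\varphi<a\}$.

\begin{lemma}\label{lem-comp}
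Uniformly in $\eta\in\Gamma$, one has $F^\infty=F^{\kappa_0}(0)+O(e^{-c\gamma})$.
\end{lemma}
\pf Put $\varphi_0=\theta_0/2$ and $F=F^{\kappa_0}$. We first show that
\be\label{diff}
F^\kappa(\theta)-F(\theta)=O(e^{-c\gamma}),
\ee
uniformly for $\kappa\in[\kappa_0,\kappa_1]$ and $|\theta|\le\theta_0$, and also for
$\kappa=\infty$ and $\theta=i\varphi_0$. By \eqref{Gk},
\[
G^\kappa-G^{\kappa_0}=(1-G^\kappa B)(G_0^\kappa-G_0^{\kappa_0})(1-BG^{\kappa_0}).
\]
So an entry of the left-hand side of \eqref{diff} equals
$\w{u_0',(G_0^\kappa-G_0^{\kappa_0})u_0}$, where
\[
u_y=(1-B_yG_y^{\kappa_0})\big[(U_\theta f_j)(\cdot+y)\big],\qquad
u_y'=(1-G^\kappa_{\bar y}B_{\bar y})^*\big[(U_{\bar\theta}f_i)(\cdot+y)\big],
\]
the translations acting in $x$. These vectors are holomorphic in $|y|<\beta'$ and uniformly
bounded in $\vH_-$. For real $y$ one has $\hat u_y=e^{iy\cdot\xi}\hat u_0$, since Fourier
multipliers commute with translations. By analytic continuation on bounded sets of $\xi$, this
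remains true for all $|y|<\beta'$. Finitely many purely imaginary $y$ in this ball suffice to
have $e^{\beta|\xi|}\le\max_ye^{iy\cdot\xi}$ for all $\xi$. Hence
$\|e^{\beta|D_x|}u_0\|_-\le C$, and likewise for $u_0'$. The symbol of
$G_0^\kappa-G_0^{\kappa_0}$ is uniformly bounded in $\vL(\gh_-,\gh_+)$ and vanishes for
$|\xi|\le\kappa_0\gamma$. As $2\beta\kappa_0=c$, this proves \eqref{diff}.

Let $s_0=\min(\varphi_0,\log(\kappa_1/\kappa_0))$. By \eqref{cov} and \eqref{diff},
\[
F(s+it)=F(it)+O(e^{-c\gamma}),\qquad0\le s\le s_0,\quad0\le t\le\varphi_0 .
\]
Cauchy's theorem on this rectangle reads
\[
\int_0^{s_0}\big(F(s+i\varphi_0)-F(s)\big)\,ds=i\int_0^{\varphi_0}\big(F(s_0+it)-F(it)\big)\,dt .
\]
Therefore $F(i\varphi_0)=F(0)+O(e^{-c\gamma})$, and we conclude by \eqref{diff} with
$\kappa=\infty$. \ef

\subsection{Proof of Theorem \ref{th-neg}}
Let $(\bJ u)(x,v)=u(x,-v)$. At $\theta=0$, the formal adjoints of $T$ and $T_0$ are $\bJ T\bJ$
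and $\bJ T_0\bJ$, and $S$ is real and odd in $v$. Hence $B^*=\bJ B\bJ$ and
$G_0^{\kappa_0}(\eta)^*=\bJ G_0^{\kappa_0}(\bar\eta)\bJ$. By \eqref{Gk}, $G^{\kappa_0}$ has the
same symmetry. Since $\bJ f_j=(-1)^kf_j$, the adjoint of the matrix $F^{\kappa_0}(0)$ at $\eta$
is its value at $\bar\eta$. By Lemma \ref{lem-comp}, the matrices
\[
M_p=\f i{2\pi}\oint_\Gamma\eta^pF^\infty\,d\eta,\qquad p=0,1,
\]
therefore satisfy $M_p-M_p^*=O(e^{-c\gamma})$. By \eqref{Gk} at $\theta=0$, they are bounded, and
$M_0$ tends to the Gram matrix of the projections of the $f_j$, which is positive definite.

Return to a fixed $\theta$ with $0<\varphi<a$. By \eqref{TG}, the entries of $M_p$ are
\be\label{Mp}
\w{e^{\bar S}U_{\bar\theta}f_i,\,T^p\vP e^{-S}U_\theta f_j}.
\ee
As in Section \ref{sect4}, $M_0^{-1}M_1$ is the matrix of $T$ in a basis of the range of $\vP$.
Each $\lambda_l=\gamma(z_l-\gamma k)$ thus satisfies $M_1u=\lambda_lM_0u$ for some unit vector
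$u\in\bC^{k_0}$, so that
\be\label{ray}
\lambda_l=\w{u,M_1u}/\w{u,M_0u}.
\ee
This gives $\Im\lambda_l=O(e^{-c\gamma})$, and the bound on $\Im z_l$ follows.

By Taylor's formula,
$e^{\pm S}=\sum_{m<N}\f1{m!}\big(\pm\f{g\cdot v}{2\gamma}\big)^m+O(\gamma^{-N}|v|^N)$ on
$\bR^{2n}$. Together with \eqref{Mp} and Lemma \ref{lem-hilbert}, this shows that the $M_p$ have
expansions in powers of $t=\gamma^{-2}$. Their coefficients are Hermitian. Put $\nu=k_0!$ and
$t=\tau^\nu$, and identify $M_p$ and $\lambda_l=\eta_0+\sum_{m\ge1}c_{l,m}\tau^m$ with their
formal series in the real variable $\tau$. Since $\det(M_1-\lambda_lM_0)=0$, there is a null
vector $u\in\bC[[\tau]]^{k_0}$ with $u(0)\ne0$. Then \eqref{ray} holds in $\bC[[\tau]]$ and shows
that the $c_{l,m}$ are real. The substitution $\tau\mapsto e^{i\pi/\nu}\tau$ changes $t$ into
$-t$, and so keeps the coefficients of $M_p$ Hermitian. Hence the numbers
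$e^{i\pi m/\nu}c_{l,m}$ are real as well, and $c_{l,m}=0$ unless $\nu$ divides $m$. This is the
required expansion. \ef

\end{document}
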